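\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\lat}{\mathcal L}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Quasi-periodicity of multiple tilings in higher dimensions: a counterexample from the $E_8$ lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex polytope $k$-tiles $\RR^d$ with a discrete multiset $\Lambda$ if its translates by $\Lambda$ cover almost every point exactly $k$ times. Call a polytope two-flat if its edge directions lie in the union of two hyperplanes. Kolountzakis ($d=2$) and Gravin, Kolountzakis, Robins, and Shiryaev ($d=3$) proved that if the polytope is not two-flat, then $\Lambda$ is quasi-periodic, that is, a finite union of translated lattices. We show that this structure theorem does not extend to all dimensions. For every $d\geq 1103$ we construct a parallelohedron whose edge directions lie on no quadric cone, and which has uncountably many multiple tilings that are not quasi-periodic. The construction rests on the fact that no Delaunay cell of $E_8$ generates $E_8$. We also show that the structure theorem does hold for zonotopes in every dimension, and that for rational zonotopes it is an exact characterization.

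\smallskip
\noindent\textbf{Subclass:} 52C22
\end{abstract}

\section{Introduction}

A convex polytope $P$ is said to \textbf{$k$-tile} $\RR^d$ with a discrete multiset $\Lambda$ if almost every point lies in exactly $k$ of the translates $P+\lambda$, $\lambda\in\Lambda$. We then call $\Lambda$ a \textbf{tiling set} of $P$. The polytopes that $1$-tile are the \textbf{parallelohedra}. Venkov \cite{Venkov} and McMullen \cite{McMullen} characterized them and showed that each of them $1$-tiles with a lattice. For general $k$, Gravin, Robins, and Shiryaev \cite{GRS} proved that $P$ and its facets are centrally symmetric. In dimensions two and three this makes $P$ a zonotope, but from dimension four on it does not.

A basic question is how irregular a tiling set can be. We call $\Lambda$ \textbf{quasi-periodic} if it is a finite union of translated lattices. A prism that tiles has tiling sets which are not quasi-periodic, because its columns can slide independently. In low dimensions, all polytopes with such tiling sets resemble prisms in the following sense. We call $P$ \textbf{two-flat} if there are two hyperplanes such that every edge of $P$ is parallel to one of them. Every Minkowski sum of two lower-dimensional polytopes is two-flat, and for zonotopes the converse also holds.

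\begin{theorem}[\cite{Kolountzakis} for $d=2$, \cite{GKRS} for $d=3$]\label{known}
Let $d\in\{2,3\}$, and let $P$ be a convex polytope that $k$-tiles $\RR^d$ with $\Lambda$. If $P$ is not two-flat, then $\Lambda$ is quasi-periodic.
\end{theorem}

Theorem \ref{known} has been a principal tool for the conjecture in \cite{GRS} that every convex polytope with a multiple tiling has a multiple lattice tiling. It led Chan \cite{Chan} to study tiling sets contained in a quasi-periodic set, and he proved the conjecture for two classes of them. Liu \cite{Liu} then showed, in every dimension, that a quasi-periodic tiling set can be replaced by a lattice if the multiplicity is allowed to change. An extension of Theorem \ref{known} to all dimensions would therefore reduce the conjecture to two-flat polytopes. Liu points out that the case $d\geq4$ is harder because of the tiles that are not zonotopes.

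Our main result is that this extension is false, even for parallelohedra.

\begin{theorem}\label{main 1}
For every $d\geq1103$ there is a parallelohedron $P$ in $\RR^d$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item No non-zero quadratic form vanishes on all edge directions of $P$. In particular, $P$ is not two-flat, and it is not a Minkowski sum of two lower-dimensional polytopes.
\item For $k=2^{d-9}$, the polytope $P$ $k$-tiles $\RR^d$ with uncountably many sets that are not quasi-periodic.
\end{enumerate}
\end{theorem}

The exceptional tilings of \cite{GKRS} come from a Minkowski summand of the tile. Ours have a different source. We find a family of parallel slices of $P$ such that every slice is a prism, although the axis of the prism changes from slice to slice. This is enough to rearrange the tiles along one subspace without changing the multiplicity anywhere. The polytope is the Voronoi cell of a lattice obtained by gluing short vectors to $E_8$, one for each sublattice generated by a Delaunay cell of $E_8$. There are $135+960$ such sublattices, which accounts for the number $1103$.

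Our second result shows that a counterexample cannot be a zonotope. It is Theorem \ref{known} as a statement about zonotopes that survives in higher dimensions.

\begin{theorem}\label{main 2}
Let $Z$ be a $d$-dimensional zonotope, $d\geq2$. If $Z$ is not two-flat, then every tiling set of $Z$ is quasi-periodic. If $Z$ is two-flat and has rational vertices, then it has a tiling set that is not quasi-periodic.
\end{theorem}

Theorem \ref{main 2} is proved by the method of \cite{Kolountzakis,GKRS}, with the three-dimensional case analysis of \cite{GKRS} replaced by an induction on faces. The idea of switching independently between two patterns in each layer, which we use in both theorems, is also from \cite{GKRS}. Gluing lattices is classical \cite[Chapter 4]{CS}. We do not obtain a classification of all convex polytopes with only quasi-periodic tiling sets, and we do not determine the least dimension in which Theorem \ref{known} fails.

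Section \ref{prelim} fixes notation and collects the facts about $E_8$ that we need. In Section \ref{thin} we describe the construction for a general lattice and produce the tilings. Theorem \ref{main 1} is proved in Section \ref{proof 1}, and Theorem \ref{main 2} in Section \ref{proof 2}. Section \ref{future} lists some problems.

\section{Definitions and preliminaries}\label{prelim}

We write $\one_X$ for the indicator function of $X$, and $\delta_\Lambda$ for the sum of the unit masses at the points of a multiset $\Lambda$. Thus $P$ $k$-tiles with $\Lambda$ if and only if $\one_P*\delta_\Lambda=k$ almost everywhere. An \textbf{edge direction} of a polytope is a non-zero vector parallel to one of its edges.

For $s\in\RR$ or $s\in\RR/\ZZ$, let
\[ q(s):=\min_{n\in\ZZ}(s-n)^2\in[0,\tfrac14].\]
A \textbf{character} of a lattice $M\subset\RR^n$ is a homomorphism $\psi:M\to\RR/\ZZ$. The \textbf{Voronoi cell} of $M$ is the set of points for which $0$ is a nearest point of $M$. It is a convex polytope that $1$-tiles with $M$. If $v$ is a vertex of the resulting tiling, then the set of points of $M$ nearest to $v$ is the \textbf{Delaunay cell} with center $v$. For any $z\in\RR^n$, the points of $M$ nearest to $z$ lie in a common Delaunay cell.

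Let $D_8$ be the lattice of integer vectors in $\RR^8$ with even coordinate sum, and let $E_8:=D_8\cup(D_8+(\frac12,\ldots,\frac12))$. The \textbf{norm} of $\lambda$ is $|\lambda|^2$, and a \textbf{root} is a vector of norm $2$. Let $W$ be the group generated by the reflections in the roots. We use the following standard facts; see \cite[Chapters 4 and 21]{CS} and, for (E5), \cite[Section 3.7]{Humphreys}.

\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item There are $240$ roots and they generate $E_8$. The group $W$ is transitive on the roots and on the vectors of norm $4$.
\item The Delaunay cells containing $0$ are the vertex sets of $17280$ regular simplices and $2160$ regular cross-polytopes, all with edges of norm $2$. The cross-polytopes are centered at the points $w/2$, where $w$ has norm $4$. For $w=2e_1$ the cell is $\{e_1\pm e_p: 1\leq p\leq8\}$.
\item Each of these simplices generates a copy of the root lattice $A_8$, which has index $3$ and $72$ roots. Each of these cross-polytopes generates a copy of $D_8$, which has index $2$ and $112$ roots. In this way one obtains $960$ copies of $A_8$ and $135$ copies of $D_8$.
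\item Every character of order $2$ has the form $\frac12\ip{y}{\cdot}$, where $y$ has norm $2$ or $4$. It is non-zero on $112$ or $128$ roots, respectively. The kernels of those with $|y|^2=4$ are the $135$ copies of $D_8$.
\item The basic invariants of $W$ have degrees $2,8,12,14,18,20,24,30$. Hence every $W$-invariant quartic form is a multiple of $|z|^4$.
\end{enumerate}

\section{Thin extensions of a lattice}\label{thin}

Let $M$ be a lattice in $\RR^n$, $n\geq1$, and let $\psi_1,\ldots,\psi_r$ be characters of $M$ of finite order, not necessarily distinct. Consider the lattice
\[\lat:=\{(\lambda,y)\in M\times\RR^r \ : \ y_l\equiv\psi_l(\lambda) \bmod 1 \text{ for all } l\}.\]
For $\eps>0$, let $P$ be the Voronoi cell of $\lat$ with respect to the quadratic form $|z|^2+\eps|x|^2$ on $\RR^n\times\RR^r$. Then $P$ $1$-tiles $\RR^{n+r}$ with $\lat$. We call $P$ a \textbf{thin extension}, because $\eps$ will always be small in terms of $M$ and the characters.

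The squared distance from $(z,x)$ to the points of $\lat$ with first component $\lambda$ is
\begin{equation}\label{distance}
|z-\lambda|^2+\eps\sum_{l}q(x_l-\psi_l(\lambda)).
\end{equation}
Among the points with first component $0$, the origin is a nearest one exactly when $x$ lies in the cube $K:=[-\frac12,\frac12]^r$. Therefore
\begin{equation}\label{inequalities}
P=\{(z,x)\in\RR^n\times K \ : \ 2\ip{z}{\lambda}\leq|\lambda|^2+\eps g_\lambda(x)\text{ for all }\lambda\in M\},
\end{equation}
where
\[ g_\lambda(x):=\sum_{l}\bigl(q(x_l-\psi_l(\lambda))-q(x_l)\bigr).\]
Note that $|g_\lambda|\leq r/4$. The $l$-th term of $g_\lambda$ is a continuous, piecewise linear function of $x_l$. It vanishes if $\psi_l(\lambda)=0$, and otherwise all of its slopes are non-zero. As the characters have finite order, all these terms together have only finitely many breakpoints in $[-\frac12,\frac12]$.

We first describe $P$ near a vertex of the Voronoi cell of $M$.

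\begin{lemma}\label{local}
Let $D$ be a Delaunay cell of $M$ that contains $0$, let $v$ be its center, and let $B>0$. If $\eps$ is sufficiently small, then for all $x\in K$ and $|\zeta|\leq B$,
\[(v+\eps\zeta,x)\in P \iff 2\ip{\zeta}{\lambda}\leq g_\lambda(x)\text{ for all }\lambda\in D.\]
\end{lemma}

\begin{proof}
The quantity $|\lambda|^2-2\ip{v}{\lambda}$ is zero for $\lambda\in D$. For the other $\lambda\in M$ it is positive, and so it is at least $c(1+|\lambda|)$ for a constant $c>0$. When $\eps$ is small, the inequalities in \eqref{inequalities} with $\lambda\notin D$ therefore hold automatically. Those with $\lambda\in D$ are the ones stated.
\end{proof}

The hypothesis that produces the tilings is the following:
\begin{equation}\label{hypothesis}
\text{every Delaunay cell of $M$ that contains $0$ lies in the kernel of some $\psi_l$.}
\end{equation}

\begin{lemma}\label{prism}
Suppose that \eqref{hypothesis} holds and that $\eps$ is sufficiently small. Then for every $z\in\RR^n$ there is an index $l$ such that the slice $P_z:=\{x:(z,x)\in P\}$ is the product of the interval $|x_l|\leq\frac12$ with a possibly empty set in the other coordinates.
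\end{lemma}

\begin{proof}
For $\eta>0$ let
\[S_\eta(z):=\{\lambda\in M \ : \ |z-\lambda|^2\leq\operatorname{dist}(z,M)^2+\eta\}.\]
There is an $\eta$ such that every $S_\eta(z)$ lies in a Delaunay cell. If not, take counterexamples $z_m$ with $\eta_m\to0$. After translating by $M$ and passing to a subsequence, we may assume that $z_m$ converges to a point $z$. For large $m$ the set $S_{\eta_m}(z_m)$ consists of points nearest to $z$, and so it does lie in a Delaunay cell.

Fix such an $\eta$, and let $\eps r/4\leq\eta$. Then for every $x$, the minimum of \eqref{distance} over $M$ is attained only in $S_\eta(z)$. If $0\notin S_\eta(z)$, it follows that $P_z$ is empty. Otherwise $P_z$ is cut out of $K$ by the inequalities in \eqref{inequalities} with $\lambda\in S_\eta(z)$. By \eqref{hypothesis}, some $\psi_l$ vanishes on $S_\eta(z)$, and then none of these inequalities involves $x_l$.
\end{proof}

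The index in Lemma \ref{prism} depends on $z$, so we need two patterns of translations that no coordinate direction can tell apart. Let $A_0$ and $A_1$ be the sets of vectors in $\{0,\frac12\}^r$ with an even and an odd number of non-zero entries, respectively. For a function $c:M\to\{0,1\}$, put
\[\Lambda_c:=\{(\lambda,y+s) \ : \ (\lambda,y)\in\lat,\ s\in A_{c(\lambda)}\}.\]

\begin{theorem}\label{switching}
Suppose that \eqref{hypothesis} holds and that $\eps$ is sufficiently small. Then $P$ $2^{r-1}$-tiles $\RR^{n+r}$ with $\Lambda_c$ for every $c:M\to\{0,1\}$. The sets $\Lambda_c$ are distinct, and only countably many of them are quasi-periodic.
\end{theorem}

\begin{proof}
Let $\varphi(z,x):=\sum_{m\in\ZZ^r}\one_P(z,x-m)$. Fix $z$, and let $l$ be as in Lemma \ref{prism}. Up to a null set, $\varphi(z,x)$ does not depend on $x_l$. Adding $\frac12$ modulo $1$ to the $l$-th entry is a bijection from $A_0$ to $A_1$. Hence
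\[\sum_{s\in A_0}\varphi(z,x-s)=\sum_{s\in A_1}\varphi(z,x-s)\]
for every $z$ and almost every $x$. It follows that
\[\one_P*\delta_{\Lambda_c}(z,x)=\sum_{\lambda\in M}\ \sum_{s\in A_{c(\lambda)}}\varphi\bigl(z-\lambda,\ x-(\psi_l(\lambda))_l-s\bigr)\]
is almost everywhere independent of $c$. When $c=0$, the set $\Lambda_c$ is a union of $2^{r-1}$ translates of $\lat$, so this function equals $2^{r-1}$.

The sets $A_0+\ZZ^r$ and $A_1+\ZZ^r$ are disjoint, so $\Lambda_c$ determines $c$. All the sets $\Lambda_c$ lie in one lattice $M\times\frac1N\ZZ^r$. A lattice has only countably many subgroups, so only countably many of its subsets are finite unions of cosets.
\end{proof}

The last argument remains valid if lattices of lower rank are allowed in the definition of a quasi-periodic set.

\begin{example}
Let $M=\ZZ$ and $r=1$. If $\psi_1=0$, then \eqref{hypothesis} holds and $P$ is a square. In this case Theorem \ref{switching} shifts an arbitrary set of columns by half a unit. If $\psi_1(\lambda)=\lambda/2$, then \eqref{hypothesis} fails and $P$ is a hexagon, whose tiling sets are all quasi-periodic by Theorem \ref{known}.
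\end{example}

More generally, if some Delaunay cell containing $0$ generates $M$, then \eqref{hypothesis} forces one of the characters to be zero, and $P$ is a prism. This is why we turn to $E_8$.

\section{Proof of Theorem \ref{main 1}}\label{proof 1}

Let $d\geq1103$, $r:=d-8$, and $M:=E_8$. For each of the $1095$ sublattices in (E3), choose one character whose kernel is that sublattice. If $r>1095$, complete the list $\psi_1,\ldots,\psi_r$ with further copies of one fixed character of order $2$ from the list. Then \eqref{hypothesis} holds. The \textbf{order} of an index $l$ means the order of $\psi_l$, which is $2$ or $3$.

Let $P$ be the corresponding thin extension. We apply Lemma \ref{local} only to finitely many cells, with a bound $B$ that depends only on $r$, and we take $\eps$ small enough for all of these applications. Since $P\subset\RR^8\times K$, setting some of the coordinates $x_l$ equal to $\frac12$ defines a face of $P$.

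Throughout this section, $Q(z,x)$ is a quadratic form that vanishes on all edge directions of $P$. We must show that $Q=0$. The simplices of $E_8$ take care of every coefficient except those of the products $x_ix_j$.

\begin{lemma}\label{simplices}
There are constants $c_{ij}$ such that $Q=\sum_{i<j}c_{ij}x_ix_j$.
\end{lemma}

\begin{proof}
Let $D=\{0,\lambda_1,\ldots,\lambda_8\}$ be a Delaunay simplex with center $v$. For $x\in K$, let $\zeta_D(x)$ be the solution of
\[2\ip{\zeta}{\lambda_p}=g_{\lambda_p}(x),\qquad p=1,\ldots,8.\]
By Lemma \ref{local}, near the point $(v+\eps\zeta_D(x),x)$ the polytope $P$ is defined by the condition $x\in K$ and the eight corresponding inequalities.

First take $x=(\frac12,\ldots,\frac12)$. The face of $P$ with this value of $x$ has a simple vertex at $v+\eps\zeta_D(x)$, and the edges there are parallel to the basis dual to $\lambda_1,\ldots,\lambda_8$. The group $W$ permutes the simplices $D$, so $Q(\cdot,0)$ vanishes on the $W$-orbit of a non-zero vector. By (E5), the form $\sum_{\gamma\in W}Q(\gamma z,0)^2$ is a multiple of $|z|^4$. It vanishes at a non-zero vector, so it is zero. Hence $Q(z,0)=0$ for all $z$.

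Next fix an index $i$. On the space of the coordinates $(z,x_i)$ we can now write $Q=x_i\,\beta(z,x_i)$ with $\beta$ linear. Consider the face on which $x_l=\frac12$ for all $l\neq i$, and fix a value of $x_i$ in $(-\frac12,\frac12)$ that is not a breakpoint. As $x_i$ varies near this value, the point $(v+\eps\zeta_D(x),x)$ moves along an edge of the face. So $\beta(\eps\zeta_D',1)=0$, where $\zeta_D':=\partial\zeta_D/\partial x_i$.

By (E1), every root lies in some simplex $D$, so there is a $D$ on which $\psi_i$ does not vanish. For this $D$ we have $\zeta_D'\neq0$. Let $W_i$ be the group generated by the reflections in the roots of $\ker\psi_i$. It preserves $\psi_i$, and hence $\zeta'_{\gamma D}=\gamma\zeta'_D$ for $\gamma\in W_i$. It is the Weyl group of $A_8$ or $D_8$, so it acts irreducibly on $\RR^8$. The vectors $(\eps\gamma\zeta_D',1)$ therefore have average $(0,1)$, and they span $\RR^8\times\RR$. Thus $\beta=0$.
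\end{proof}

To show that $c_{ij}=0$ we need an edge along which both $x_i$ and $x_j$ vary. It will come from a cross-polytope, which the next lemma allows us to choose.

\begin{lemma}\label{roots}
For any two indices $i$ and $j$ there are orthogonal roots $t,t'$ such that $\psi_i$ and $\psi_j$ are non-zero on both $t$ and $t'$.
\end{lemma}

\begin{proof}
We count the roots outside both kernels. If one of the characters has order $3$, there are at least $240-112-72=56$ of them by (E3). Suppose that both have order $2$. By (E4), each is non-zero on $128$ roots, and $\psi_i+\psi_j$ is non-zero on at most $128$ roots. So there are at least $(128+128-128)/2=64$ roots outside both kernels.

Choose ten of these roots, no two of them opposite. If no two were orthogonal, their Gram matrix would have entries $2$ on the diagonal and $\pm1$ elsewhere. Modulo $2$ it would agree with the matrix that has $0$ on the diagonal and $1$ elsewhere, whose determinant is $-9$. The Gram matrix would then have rank $10$, which is impossible in $\RR^8$.
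\end{proof}

Fix $i<j$, and let $t,t'$ be as in Lemma \ref{roots}. The vector $t+t'$ has norm $4$, so the Delaunay cell centered at $(t+t')/2$ is a cross-polytope. We call its eight pairs of opposite vertices \textbf{diagonals}. Two of them are $\{0,t+t'\}$ and $\{t,t'\}$. Translate the cell by a vector $\mu\in E_8$ that moves a vertex of a third diagonal to the origin. We obtain a Delaunay cell $C$ with one diagonal $\{0,w\}$ and seven diagonals that consist of roots. Two of these seven are
\[a:=\{\mu,\ \mu+t+t'\},\qquad b:=\{\mu+t,\ \mu+t'\}.\]
For a diagonal $\delta=\{\lambda,\lambda'\}$ of $C$, put
\[f_{l,\delta}(s):=q(s-\psi_l(\lambda))+q(s-\psi_l(\lambda'))\in[0,\tfrac12],\qquad G_\delta(x):=\sum_lf_{l,\delta}(x_l).\]
For $x\in K$ we have $g_\lambda(x)+g_{\lambda'}(x)=G_\delta(x)-2|x|^2$.

\begin{lemma}\label{height}
For every $x\in K$,
\[\max\{2\ip{z}{w} \ : \ (z,x)\in P\}=4+\eps\min_{\{\lambda,\lambda'\}}\bigl(g_\lambda(x)+g_{\lambda'}(x)\bigr),\]
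where the minimum is taken over the diagonals of $C$.
\end{lemma}

\begin{proof}
Every diagonal satisfies $\lambda+\lambda'=w$ and $|\lambda|^2+|\lambda'|^2=4$. Adding the inequalities for $\lambda$ and $\lambda'$ in \eqref{inequalities} gives the upper bound.

Let $m$ be the minimum. The vector $w$ and one root $\lambda$ from each of the other seven diagonals form a basis of $\RR^8$. Define $\zeta$ by $2\ip{\zeta}{w}=m$ and $2\ip{\zeta}{\lambda}=g_\lambda(x)$ for these seven roots. Then $2\ip{\zeta}{\lambda'}=m-g_\lambda(x)\leq g_{\lambda'}(x)$. Also $m\leq g_w(x)$, because $g_0=0$. By Lemma \ref{local} the point $(w/2+\eps\zeta,x)$ lies in $P$, and it attains the bound.
\end{proof}

We now choose the coordinates other than $x_i$ and $x_j$ so that only the diagonals $a$ and $b$ compete for this minimum.

\begin{lemma}\label{tuning}
Set $x_l=\frac12$ for every $l\notin\{i,j\}$ of order $3$. One can choose $x_l\in\{0,\frac12\}$ for every $l\notin\{i,j\}$ of order $2$ so that, as functions of $(x_i,x_j)\in[-\frac12,\frac12]^2$,
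\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $G_\delta>G_a$ everywhere, for every diagonal $\delta\notin\{a,b\}$;
\item $G_a-G_b$ takes both positive and negative values.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider separately the contributions of the different indices to $G_\delta$.

\smallskip
\noindent\emph{The indices $i$ and $j$.} Put $d_l:=f_{l,a}-f_{l,b}$, and let $l\in\{i,j\}$. Recall that $\psi_l(t)$ and $\psi_l(t')$ are non-zero. If $l$ has order $2$, then $d_l$ is a translate of $2q(s)-2q(s-\frac12)$, which takes the values $\pm\frac12$. If $l$ has order $3$, then $d_l$ is, up to sign, a translate of
\[2q(s)-q(s-\tfrac13)-q(s+\tfrac13),\]
which equals $-\frac29$ at $s=0$ and $\frac49$ at $s=\frac12$. So however the other coordinates are chosen, the range of
\begin{equation}\label{difference}
G_a-G_b=d_i(x_i)+d_j(x_j)+\text{constant}
\end{equation}
is an interval of length at least $\frac43$.

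\smallskip
\noindent\emph{The indices of order $3$.} Let $T_\delta$ be the sum of $f_{l,\delta}(\frac12)$ over all $960$ indices of order $3$, including $i$ or $j$ if they have order $3$. Let $N(\lambda)$ be the number of these indices with $\psi_l(\lambda)\neq0$. Since $q(\frac12)=\frac14$ and $q(\frac12\pm\frac13)=\frac1{36}$, we have
\[T_{\{\lambda,\lambda'\}}=480-\tfrac29\bigl(N(\lambda)+N(\lambda')\bigr).\]
By (E1), the function $N$ is constant on the roots, and by (E3) its value there is $960\cdot\frac{168}{240}=672$. On the other hand, $N(0)+N(w)\leq960<2\cdot672$. Hence $T_\delta\geq T_a=T_b$ for every diagonal $\delta$.

\smallskip
\noindent\emph{The indices of order $2$.} Apply an element of $W$ so that $w=2e_1$, and label the diagonal $\{e_1\pm e_p\}$ by $p$. By (E4), $\psi_l=\frac12\ip{y}{\cdot}$ for some $y$ of norm $4$. There are three cases.
\begin{itemize}[leftmargin=*]
\item If $y\notin\ZZ^8$, then $\psi_l(w)=\frac12$, so $\psi_l$ takes both of its values on every diagonal. Then $f_{l,\delta}$ does not depend on $\delta$.
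\item If $y=\pm2e_p$, then $\psi_l$ vanishes on $C$. Again $f_{l,\delta}$ does not depend on $\delta$.
\item Otherwise $y$ has entries $\pm1$ on a set $S$ of four coordinates and is zero elsewhere. Then $\psi_l$ takes one value on the diagonals in $S$, and the other value on the remaining four. We say that $l$ \textbf{induces} this partition of the diagonals. One of the choices $x_l\in\{0,\frac12\}$ makes $f_{l,\delta}(x_l)$ equal to $\frac12$ on $S$ and $0$ off $S$, and the other choice does the reverse.
\end{itemize}
In the first two cases we set $x_l=\frac12$. Each of the $35$ partitions into two sets of four is induced by exactly two of the $135$ characters. Indeed, changing one sign of $y$ gives a second character. There are no more, because the partition determines the character on $C$, and $C$ generates a sublattice of index $2$.

Suppose that $l$ induces a partition with $a$ and $b$ on the same side. Then $l\notin\{i,j\}$, since $d_l=0$. We choose $x_l$ so that it contributes $0$ to that side and $\frac12$ to the other. A diagonal $\delta\notin\{a,b\}$ is on the other side in $\binom52=10$ of these partitions. So these indices contribute at least $10$ to $G_\delta-G_a$, and nothing to $G_a-G_b$.

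There remain the indices $l\notin\{i,j\}$ that induce one of the $20$ partitions separating $a$ from $b$. Group them into pairs that induce the same partition. This gives at least $18$ pairs. At most three indices are left over, on account of $i$, $j$, and the repeated character, and for these we set $x_l=\frac12$. In each pair we give one coordinate the value $0$ and the other the value $\frac12$. The pair then contributes equally to all diagonals.

\smallskip
\noindent\emph{Conclusion.} Each left-over index contributes at most $\frac12$ in absolute value to a difference $G_\delta-G_{\delta'}$. Each of $i$ and $j$ contributes at most $1$ beyond what is counted in $T_\delta-T_{\delta'}$. So at this stage
\[|G_a-G_b|\leq\tfrac72,\qquad G_\delta-G_a\geq10-\tfrac72\quad\text{for }\delta\notin\{a,b\}.\]
The range of $G_a-G_b$ has length greater than $1$, so its interior contains an integer $m$, and $|m|\leq3$. By changing one of the two coordinates of a pair, we can add either $1$ or $-1$ to $G_a-G_b$, as we wish. This changes each $G_\delta-G_a$ by at most $1$. After doing so in $|m|$ pairs we obtain (b). We still have $G_\delta-G_a\geq10-\frac72-3>0$, which is (a).
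\end{proof}

We can now prove the main theorem.

\begin{reptheorem}{main 1}
For every $d\geq1103$ there is a parallelohedron $P$ in $\RR^d$ such that no non-zero quadratic form vanishes on all edge directions of $P$, and such that $P$ $2^{d-9}$-tiles $\RR^d$ with uncountably many sets that are not quasi-periodic.
\end{reptheorem}

\begin{proof}
The tilings are given by Theorem \ref{switching}. By Lemma \ref{simplices}, it remains to show that $c_{ij}=0$ for all $i<j$. Suppose that $c_{ij}\neq0$.

Let $F$ be the face of $P$ on which $x_l=\frac12$ for every $l\notin\{i,j\}$ of order $3$. If $l$ has order $2$, then the reflection $x_l\mapsto-x_l$ preserves $\lat$, and so it preserves $P$ and $F$. Let $u$ be an edge direction of $F$, and write $u_l$ for its $x_l$-coordinate. Average the equation $Q(u)=0$ over all sign changes of the coordinates $l\notin\{i,j\}$ of order $2$. The only term that survives is $c_{ij}u_iu_j$. Hence
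\begin{equation}\label{axis}
u_iu_j=0\quad\text{for every edge direction $u$ of $F$.}
\end{equation}

Choose values as in Lemma \ref{tuning}. Let $F'$ be the face of $F$ on which $x_l=\frac12$ for every $l$ whose chosen value is $\frac12$. The coordinates whose chosen value is $0$ are left free. Let $R\subset\RR^3$ be the image of $F'$ under the linear map
\[(z,x)\mapsto(x_i,\ x_j,\ 2\ip{z}{w}).\]
The preimage of an edge of $R$ is a face of $F'$, and some edge of that face is not mapped to a point. So by \eqref{axis}, one of $x_i$ and $x_j$ is constant along each edge of $R$.

If $l$ has order $2$, then the $l$-th term of $g_\lambda$ is either $0$ or $\frac14-|x_l|$, and in both cases it is largest at $x_l=0$. By Lemma \ref{height}, the height of the upper boundary of $R$ over $(x_i,x_j)$ is therefore attained when the free coordinates take their chosen value $0$. By Lemma \ref{tuning}(a), this height is
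\[h(x_i,x_j)=4+\eps\min\bigl(G_a(x)-2|x|^2,\ G_b(x)-2|x|^2\bigr).\]

By \eqref{difference} and Lemma \ref{tuning}(b), the pair $(d_i(x_i),d_j(x_j))$ takes infinitely many values on the set where $G_a=G_b$, and either entry determines the other there. So there is a point of the open square with $G_a=G_b$ at which neither coordinate is a breakpoint, and at which $d_i$ and $d_j$ both have non-zero slope. Near this point $h$ is the minimum of two affine functions, and they agree along a line that is parallel to neither axis. The graph of $h$ over this line is part of an edge of $R$ along which both $x_i$ and $x_j$ vary. This is a contradiction, so $Q=0$.

Finally, the union of two hyperplanes through the origin is the zero set of a non-zero quadratic form. Hence $P$ is not two-flat.
\end{proof}

\begin{remark}
Lemma \ref{prism} shows that the Fourier transform of $\one_P$ vanishes on the set $\RR^8\times(\ZZ\setminus\{0\})^r$, which is a union of $8$-dimensional affine subspaces. The proof of Theorem \ref{known} confines the Fourier transform of $\delta_\Lambda$ to a discrete set, and this is the step that fails for $P$.
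\end{remark}

\section{Quasi-periodic tiling by zonotopes}\label{proof 2}

Let $Z$ be the Minkowski sum of the segments $[0,v]$, where $v$ ranges over a finite spanning set of pairwise non-parallel vectors, called the \textbf{generators}. Every face $F$ of $Z$ is a translate of the zonotope formed by the generators parallel to $F$. The facets of $F$ come in opposite pairs, one pair for each hyperplane of the direction space of $F$ that is spanned by generators. If $F'$ is a facet of $F$, then the opposite facet is $F'+\tau$. Here $\tau$ is the sum of the generators of $F$ that are not parallel to $F'$, each signed so that it points from $F'$ into $F$.

A \textbf{flag} is a chain of faces $F_0\subset F_1\subset\cdots\subset F_d=Z$ with $\dim F_j=j$. Its \textbf{steps} are the vectors $\tau_1,\ldots,\tau_d$, where $F_{j-1}+\tau_j$ is the facet of $F_j$ opposite to $F_{j-1}$. The following lemma is a special case of \cite[Lemma 3.2]{GRS}, and we include the short proof.

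\begin{lemma}\label{flag identity}
If $Z$ $k$-tiles $\RR^d$ with $\Lambda$, then the steps of every flag satisfy
\[(\delta_0-\delta_{\tau_1})*\cdots*(\delta_0-\delta_{\tau_d})*\delta_\Lambda=0.\]
\end{lemma}

\begin{proof}
Put $\rho_d:=\delta_\Lambda$ and $\rho_{j-1}:=(\delta_0-\delta_{\tau_j})*\rho_j$. These measures have locally finite support. Suppose that $\one_{F_j}*\rho_j$ is constant almost everywhere on each $j$-dimensional affine subspace parallel to $F_j$. This holds for $j=d$. Inside such a subspace, take a hyperplane parallel to $F_{j-1}$. At almost every point of this hyperplane, the jump of $\one_{F_j}*\rho_j$ across it is
\[(\one_{F_{j-1}}-\one_{F_{j-1}+\tau_j})*\rho_j=\one_{F_{j-1}}*\rho_{j-1}.\]
So this function vanishes almost everywhere on each such hyperplane. Since $F_0$ is a point, descending induction gives $\rho_0=0$.
\end{proof}

\begin{lemma}\label{steep flag}
If $Z$ is not two-flat, then for every hyperplane $U$ through the origin there is a flag with no step in $U$.
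\end{lemma}

\begin{proof}
Write $U=\ker\alpha$, and sign the generators outside $U$ so that $\alpha$ is positive on them. Call a face \textbf{steep} if its generators outside $U$ span its direction space. The zonotope $Z$ is steep because it is not two-flat. It suffices to show that every steep face $F$ of positive dimension has a steep facet whose vector $\tau$ is not in $U$.

The generators of $F$ outside $U$ generate a pointed cone of full dimension in the direction space of $F$. Let $H$ be the span of a facet of this cone. It is spanned by generators outside $U$, so $F$ has a steep facet parallel to $H$. The generators of $F$ outside $U\cup H$ all lie on one side of $H$, and there is at least one of them. They therefore occur in $\tau$ with the same sign. All the other terms of $\tau$ lie in $U$, and so $\alpha(\tau)\neq0$.
\end{proof}

We also use the following consequence of the idempotent theorem.

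\begin{theorem}[Kolountzakis \cite{Kolountzakis}; see {\cite[Theorem 5.1]{GKRS}}]\label{idempotent}
Let $\Lambda$ be a multiset in $\RR^d$ of uniformly bounded density. Suppose that the support of the Fourier transform $\widehat{\delta_\Lambda}$ is discrete and has $O(R^d)$ points in the ball of radius $R$ about the origin. Then $\Lambda$ is a finite union of translated $d$-dimensional lattices.
\end{theorem}

\begin{reptheorem}{main 2}
Let $Z$ be a $d$-dimensional zonotope, $d\geq2$. If $Z$ is not two-flat, then every tiling set of $Z$ is quasi-periodic. If $Z$ is two-flat and has rational vertices, then it has a tiling set that is not quasi-periodic.
\end{reptheorem}

\begin{proof}
Suppose that $Z$ is not two-flat and $k$-tiles with $\Lambda$. Comparing volumes shows that $\Lambda$ has uniformly bounded density. Let $\xi$ be in the support of $\widehat{\delta_\Lambda}$. By Lemma \ref{flag identity}, every flag has a step $\tau$ with $\ip{\xi}{\tau}\in\ZZ$. By Lemma \ref{steep flag}, these steps do not all lie in one hyperplane through the origin. So $\xi$ belongs to the dual of a lattice generated by $d$ independent steps. There are only finitely many such lattices, and Theorem \ref{idempotent} shows that $\Lambda$ is quasi-periodic.

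For the second statement we use the construction of \cite{GKRS}, which works in any dimension. Suppose that the generators are rational and lie in the union of two hyperplanes $H_1$ and $H_2$. Let $\Gamma$ be the lattice that they generate. Let $v_1,\ldots,v_n$ be the generators outside $H_2$, and let $\Gamma'\subset H_1$ be the group generated by these. Then $\Gamma/\Gamma'$ is infinite. Put
\[\nu:=(\delta_0-\delta_{v_1/N})*\cdots*(\delta_0-\delta_{v_n/N})=\nu^+-\nu^-,\]
where $\nu^\pm$ are the positive and negative parts, and the integer $N$ is so large that the points of the support are distinct modulo $\Gamma$. The measure $\nu$ is non-zero, since its Fourier transform is a product of non-zero trigonometric polynomials. Its total mass is zero, so both $\nu^+$ and $\nu^-$ are non-zero.

The zonotope $Z$ can be cut into parallelepipeds whose edges are generators \cite{Shephard}. Each of them has $\Gamma$ as a tiling set, so $\one_Z*\delta_\Gamma*\nu^+$ is constant. Each of them also has some $v_p$ as an edge, so the convolution of its indicator function with $\delta_{\Gamma'}$ is invariant under all translations along $v_p$. Hence $\one_Z*\delta_{\Gamma'}*\nu=0$ almost everywhere.

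It follows that in $\delta_\Gamma*\nu^+$ we may replace $\nu^+$ by $\nu^-$ on any set of cosets of $\Gamma'$, and still have a tiling set. This gives uncountably many tiling sets in $\frac1N\Gamma$. As in Theorem \ref{switching}, only countably many of them are quasi-periodic.
\end{proof}

\section{Future research}\label{future}

The dimension $1103$ comes from the number of Delaunay cells of $E_8$, and we see no reason for it to be optimal.

\begin{problem}
Find the least $d$ for which some convex polytope in $\RR^d$ that is not two-flat has a tiling set that is not quasi-periodic.
\end{problem}

The answer is at least $4$ by Theorem \ref{known}, and by Theorem \ref{main 2} the polytope cannot be a zonotope. One could also try to repair Theorem \ref{known} by allowing more hyperplanes.

\begin{problem}
Is there a number $N$, independent of the dimension, such that the edge directions of every convex polytope with a tiling set that is not quasi-periodic lie in $N$ hyperplanes?
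\end{problem}

For zonotopes one can take $N=2$, and Theorem \ref{main 1} shows that in general $N$ must be at least $3$.

\end{document}
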